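\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\VR}{\operatorname{VR}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\title{Curvature and uniqueness of geodesics in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Joharinad and Jost defined non-positive curvature for metric spaces through the intersection of three balls. They showed that complete $CAT(0)$ spaces satisfy their condition, and they proved a converse for Riemannian manifolds. We prove the converse in its optimal form: a complete length space is $CAT(0)$ if and only if it satisfies their condition and its shortest geodesics are locally unique. No smoothness, local compactness or convexity of the metric is assumed. We also show that all homotopy groups of a complete tripod space vanish.
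\end{abstract}

\section*{Introduction}
Three points of a metric space are the centers of three balls that just touch in pairs. Joharinad and Jost \cite{JJ} consider the factor $\rho$ by which these balls must be enlarged to acquire a common point. They call the space non-positively curved if $\rho$ never exceeds its value for the Euclidean triangle with the same side lengths. This holds in complete $CAT(0)$ spaces \cite[Thm.~3.2]{JJ}. Conversely, a complete Riemannian manifold with this property has non-positive sectional curvature \cite[Thm.~3.3]{JJ}. For general spaces the converse fails. The known counterexamples, such as $\R^2$ with the maximum norm, have many shortest geodesics between nearby points.

We show that this is the only obstruction. By Theorem \ref{main},
\begin{quote}
\emph{a complete length space is $CAT(0)$ if and only if it is non-positively curved in the sense of \cite{JJ} and locally uniquely geodesic.}
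\end{quote}
To our knowledge, the Riemannian case was the only converse known; see also the survey \cite{JJ2}. Even in that case the theorem gives more, because it forces the manifold to be simply connected.

The closest earlier characterization is due to Alexander, Kapovitch and Petrunin \cite[Sect.~3]{AKP}, following Lang and Schroeder \cite{LS}. It says that a uniquely geodesic space is $CAT(0)$ if and only if every $1$-Lipschitz map defined on three points of the plane extends to \emph{every} fourth point. There, one obtains the $CAT(0)$ inequality at once by putting the fourth point on a side of the triangle. The condition of \cite{JJ} supplies only \emph{one} fourth point for each triangle, and this point never lies on a side. Other characterizations assume Busemann convexity, together with the Ptolemy inequality \cite{FLS} or with conditions on projections in tangent cones \cite{Kell}. For the related circumradius condition of Ba\v c\'ak, Hua, Jost, Kell and Schikorra \cite{BHJKS}, those authors prove a converse for Riemannian manifolds and determine which $L^p$-spaces satisfy it.

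Our proof has three parts. In Section \ref{balls}, we iterate the three ball condition to obtain sharp bounds for the distance from a point to a geodesic. In Section \ref{radial}, we show that radial projections onto balls are $1$-Lipschitz. This is the main step, and it uses a weighted variant of Birkhoff's curve shortening. It follows that the geodesics from a point to a segment sweep out a Lipschitz surface. In Section \ref{upper}, we derive the $CAT(0)$ inequality from the geometry of this surface. Here we use Kirchheim's differentiation theorem \cite{Kir} and the ellipse argument of Day and Schoenberg \cite{Day,Sch}.

Among the spaces excluded by uniqueness of geodesics are most tripod spaces, the model spaces of \cite{JJ}, for which $\rho\equiv1$. They are the $3$-hyperconvex spaces of \cite{MP}. By \cite[Thm.~4.3]{JJ}, shortest geodesics with the same endpoints in a tripod space are homotopic. It is suggested in \cite{JJ,JJ2} that trivial homology might require conditions on more than three points. In Section \ref{tripods} we show that three points suffice: all homotopy groups of a complete tripod space vanish. This is known when medians are unique, and hence continuous (see \cite[Sect.~3.1]{BBS}). We do not need a continuous choice of medians.

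\section{Intersection of balls}\label{balls}
We write $|xy|$ for the distance in a metric space $X$, $B(x,r)$ for the closed ball, and
\[
I(p,q)=\{z:\ |pz|+|zq|=|pq|\}.
\]
Geodesics are always shortest. The Gromov products of a triple $x_1,x_2,x_3$ are the numbers $r_1,r_2,r_3$ with $r_i+r_j=|x_ix_j|$ for $i\ne j$. We call the triple \emph{nondegenerate} if they are positive, and then put
\[
\rho(x_1,x_2,x_3)=\inf_{x\in X}\max_i\frac{|xx_i|}{r_i}.
\]
Let $\bar\rho$ be the same quantity for a triangle in $\R^2$ with the same side lengths.

\begin{defi}[\cite{JJ}]
$X$ satisfies (NPC) if $\rho\le\bar\rho$ for every nondegenerate triple.
\end{defi}

\begin{lemma}\label{euclid}
We have $\bar\rho=(1-k^2)^{-1/2}$, where $k$ is the positive root of
\[
2Pk^2+k=1,\qquad P=\frac{(r_1+r_2)(r_1+r_3)(r_2+r_3)}{8r_1r_2r_3}.
\]
In particular, $\bar\rho\le2/\sqrt3$. Among all triangles with given base and perimeter, the isosceles one has the largest $\bar\rho$.
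\end{lemma}
\begin{proof}
The numbers $C_{ij}=(r_i+r_j)/(2\sqrt{r_ir_j})$, $i<j$, have product $P$, and their squares add up to $1+2P$. Hence $u_{ij}=kC_{ij}$ satisfy $\sum u_{ij}^2+2\prod u_{ij}=1$, so they are the cosines of the angles $\alpha_{ij}$ of an acute triangle. Put $\varrho=(1-k^2)^{-1/2}$. Place three points in $\R^2$ at distances $\varrho r_i$ from the origin, with mutual angles $2\alpha_{ij}$. Their squared distances are
\[
\varrho^2\big((r_i+r_j)^2-4r_ir_ju_{ij}^2\big)=(r_i+r_j)^2,
\]
so they form the comparison triangle. The origin lies in their convex hull and therefore realizes the minimum defining $\bar\rho$.

Now $k$ decreases as $P$ increases, and $P\ge1$ gives $k\le\frac12$. Finally,
\[
P=\frac{r_1+r_2}{8r_3}\Big(1+\frac{r_3(r_1+r_2+r_3)}{r_1r_2}\Big).
\]
For fixed $r_1+r_2$ and $r_3$, this is smallest when $r_1=r_2$.
\end{proof}

Fix a pair $p,q$, which we call the \emph{base}, and let $c=|pq|/2$. For $z\in X$ put
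\[
s(z)=\frac{|zp|+|zq|}2,\quad A(z)=\frac{|zp|-|zq|}2,\quad e(z)=s(z)-c,\quad Y(z)=\sqrt{s(z)^2-c^2}.
\]
Then $Y^2=e(s+c)$, and the Gromov products of $p,q,z$ are $c+A$, $c-A$ and $e$.

Suppose $c>0$ and $e>0$. Let $\rho_*=\rho_*(z)$ be the value of $\bar\rho$ for the isosceles triangle with base $2c$ and legs $s$. The minimizing point divides the altitude of this triangle, so
\begin{equation}\label{altitude}
Y=\rho_*e+c\sqrt{\rho_*^2-1}.
\end{equation}
In particular, $1<\rho_*<s/c$. If $X$ satisfies (NPC), then by Lemma \ref{euclid}, for every $\varrho>\rho_*$ there is a point $z'$ with
\begin{equation}\label{step}
|z'z|\le\varrho e,\qquad |z'p|\le\varrho(c+A),\qquad |z'q|\le\varrho(c-A).
\end{equation}
(If $|A|=c$, take for $z'$ the nearer of $p$ and $q$.) These inequalities imply
\begin{equation}\label{after}
s(z')\le\varrho c,\qquad |A(z')|\le\varrho|A(z)|+\varrho c-s(z').
\end{equation}

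\begin{lemma}\label{descent}
Let $X$ be complete and satisfy (NPC). Let $p\ne q$, $z_0\in X$ and $\epsilon>0$. Define $z_{n+1}$ from $z_n$ by \eqref{step}, with $\varrho\le s(z_n)/c$ sufficiently close to $\rho_*(z_n)$, and put $z_{n+1}=z_n$ if $e(z_n)=0$. Then $Y(z_n)$ is non-increasing, $z_n$ converges to a point of $I(p,q)$, and for $n\ge j$,
\begin{align}
|z_0z_n|&\le Y(z_0)-Y(z_n)+\epsilon,\label{length}\\
|A(z_n)|&\le \exp\Big(\frac{Y(z_j)+\epsilon}c\Big)\big(|A(z_j)|+e(z_j)\big).\label{drift}
\end{align}
\end{lemma}
\begin{proof}
Write $Y_n,A_n,e_n$ for the values at $z_n$. By \eqref{after}, $Y_n$ and $e_n$ do not increase. By \eqref{altitude} and \eqref{after}, we can choose $\varrho$ so that
\[
|z_nz_{n+1}|\le\varrho e_n\le Y_n-Y_{n+1}+2^{-n-1}\epsilon .
\]
Summation gives \eqref{length}, the convergence of $z_n$, and $\sum_{n\ge j}e_n\le Y_j+\epsilon$. Thus $e$ vanishes at the limit. Finally, \eqref{after} gives $|A_{n+1}|\le(1+e_n/c)|A_n|+e_n-e_{n+1}$, which implies \eqref{drift}.
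\end{proof}

Starting from an approximate midpoint, we obtain a point of $I(p,q)$ different from $p$ and $q$. By Menger's theorem, \emph{a complete length space satisfying (NPC) is therefore geodesic.}

\begin{lemma}\label{ellipse}
Let $X$ be a complete length space satisfying (NPC). Suppose that $p$ and $q$ are joined by only one geodesic $[pq]$, and let $m$ be its midpoint. Then for every $z\in X$:
\begin{enumerate}
\item[a)] $\dist(z,[pq])\le Y(z)$;
\item[b)] $|zm|\le Y(z)+|A(z)|$;
\item[c)] every closed ball containing $p$ and $q$ contains $[pq]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $p\ne q$. Since $I(p,q)=[pq]$, part a) follows from Lemma \ref{descent}.

For b), put $G=Y+|A|$. We alternate two moves. If $A(z)\ne0$, go along a geodesic towards the farther of $p,q$ until $A=0$. The distance $t$ travelled is at least $|A(z)|$, and $s$ decreases by $t-|A(z)|$. Then $Y$ decreases at least as much as $s$, so $G$ decreases by at least $t$. If $A(z)=0$ and $e(z)>0$, apply \eqref{step}. The new point has $s+|A|\le\varrho c$, and hence
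\[
G\le\sqrt{(s+|A|)^2-c^2}\le c\sqrt{\varrho^2-1}.
\]
By \eqref{altitude}, $G$ decreases by at least $\varrho e(z)\ge|zz'|$, up to an arbitrarily small error. As in Lemma \ref{descent}, the points converge, within distance $G(z)+\epsilon$ of $z$, to a point with $e=A=0$. This point is $m$.

If c) failed for $B(x,r)$, some subsegment $[p'q']$ would have its ends at distance $r$ from $x$ and its interior outside the ball. It is the only geodesic between its ends. Part a) would give a point on it at distance less than $r$ from $x$, a contradiction.
\end{proof}

\section{Radial projections}\label{radial}
In this section, and in Lemma \ref{fan} below, $X$ is a complete length space satisfying (NPC). We fix $x\in X$ and $R>0$, and assume that any two points of $B(x,R)$ are joined by a unique geodesic. Put $F(z)=|xz|$. For $z\in B(x,R)$, let $\pi_r(z)$ be the point of $[xz]$ at distance $\min\{r,F(z)\}$ from $x$. We shall prove that $\pi_r$ is $1$-Lipschitz.

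The idea is to join two points by a fine chain and to push it into smaller and smaller balls. Pushing every second vertex inward lengthens the chain. Straightening the resulting corners recovers this loss, because both effects are governed by the same sharp function $Y$. The two ends cannot be treated in this way, and so we give them little weight.

Fix $0<r_0<R$, $0<\delta<1$ and $M\ge1$. Let $D>0$ be small and put
\[
h=MD^2.
\]
The constants $C$, and those implied by $O(\cdot)$, depend only on $r_0,R,\delta$; in particular, \emph{they do not depend on $M$}. The symbol $o(\cdot)$ refers to $D\to0$ with $r_0,R,\delta,M$ fixed, and is uniform in all other data. All statements are meant for sufficiently small $D$.

\begin{lemma}\label{push}
Let $r_0\le r\le R-h$ and $v=(F-r)_+$. If $p,q\in B(x,r+h)$ and $D/10\le|pq|\le4D$, then there is $z\in B(x,r)$ such that, for the base $p,q$,
\[
Y(z)\le\frac{v(p)+v(q)}2+o(D^2),\qquad |A(z)|\le2|v(p)-v(q)|+O(D^2).
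\]
\end{lemma}
\begin{proof}
We first treat a pair with $F(p),F(q)\in[r-h,r+h]$ and $D/20\le|pq|\le4D$. Write $s=s(x)$ and $e=e(x)$. We claim that some $z\in B(x,r)$ satisfies
\begin{equation}\label{special}
Y(z)\le(s-r)_++o(D^2),\qquad |A(z)|\le|F(p)-F(q)|+O(D^2),
\end{equation}
and that $z\in[pq]$ if $s\le r$.

Apply Lemma \ref{descent} with $z_0=x$ and $\epsilon=c^2/(2R)$, and let $w\in[pq]$ be the limit. Since $Y(x)\le s-\epsilon$, we have
\begin{equation}\label{height}
F(z_n)\le s-Y(z_n),\qquad F(w)\le s.
\end{equation}
For $\rho_*=\rho_*(x)$, equation \eqref{altitude} reads
\[
(\rho_*-1)e+c\sqrt{\rho_*^2-1}=Y(x)-e\in[c/2,c].
\]
As $r_0/2\le e\le R$, it follows that $D/C\le\rho_*-1\le CD$, and hence $c\sqrt{\rho_*^2-1}\ge D^{3/2}/C$. Taking $\varrho$ close to $\rho_*$ in the first step, we get
\[
F(z_1)\le\varrho e\le s-D^{3/2}/C\le r,
\]
because $h=o(D^{3/2})$. By \eqref{after},
\[
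e(z_1)=O(D^2),\quad Y(z_1)=O(D^{3/2}),\quad |A(z_1)|\le(1+O(D))|A(x)|+O(D^2).
\]
Now \eqref{drift} with $j=1$ gives the second inequality of \eqref{special} for all $z_n$ with $n\ge1$, and for $w$.

If $F(w)\le r$, take $z=w$. This includes the case $s\le r$. Otherwise choose $n\ge1$ with $F(z_n)\le r<F(z_{n+1})$, and take $z=z_n$. Then
\[
|z_nz_{n+1}|\le2e(z)\le Y(z)^2/c=o(1)Y(z).
\]
By \eqref{height}, $(1-o(1))Y(z)\le s-r\le h$. This proves the claim.

For the general case, let $F(p)\ge F(q)$ and let $m$ be the midpoint of $[pq]$. If $F(m)\le r$, take $z=m$. Otherwise $v(p)>0$, by Lemma \ref{ellipse}c). If $F(q)\ge r-v(p)$, then \eqref{special} gives the assertion. If not, choose $\tilde q\in[mq]$ with $F(\tilde q)=r-v(p)$. The claim for $p,\tilde q$ gives a point $z\in[p\tilde q]\cap B(x,r)$ with
\[
|pz|\le|p\tilde q|/2+2v(p)+O(D^2).
\]
The ball $B(x,r)$ contains $[zq]$ but not $m$, so $z$ lies between $m$ and $q$. For the base $p,q$ we thus have $Y(z)=0$ and $0\le A(z)\le2v(p)+O(D^2)$.
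\end{proof}

\begin{theo}\label{short}
For $p,q\in B(x,R)$ and $0<r_0<R$, we have $|\pi_{r_0}(p)\,\pi_{r_0}(q)|\le|pq|$.
\end{theo}
\begin{proof}
For $r_0\le r\le R$, define on $B(x,r)$
\[
\psi_r(z)=r+\min\{|pz|-F(p),\,|qz|-F(q)\}\ge0,\qquad \omega_r=\min\{1,\ \delta+\psi_r/\delta\}.
\]
The weight $\omega_r$ takes values in $[\delta,1]$, is $\delta^{-1}$-Lipschitz, and satisfies
\begin{equation}\label{weight}
\omega_r(z')\le\omega_{r+h}(z)+\delta^{-1}(|zz'|-h)_+ .
\end{equation}
Let $\eta=10^{-3}$ and $g(\ell)=\ell+\eta(\ell-D)^2/D$. For $\ell\ge0$ we have $g'\ge1-2\eta$ and $g\ge\max\{\ell,\eta D\}$. Moreover,
\begin{equation}\label{gsum}
g(s+A)+g(s-A)=2g(s)+2\eta A^2/D.
\end{equation}

A \emph{chain at level $r$} is a sequence $y_0=\pi_r(p),y_1,\dots,y_N=\pi_r(q)$ in $B(x,r)$, with $N\ge1$ arbitrary. Its \emph{cost} is
\[
\sum_{i=1}^N\omega_r(y_i)\,g(\ell_i),\qquad \ell_i=|y_{i-1}y_i|.
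\]
Let $V(r)$ be the infimum of the costs. Call a chain \emph{good} if its cost is at most $V(r)+D^4$. By Lemma \ref{ellipse}c), the geodesic between the ends lies in $B(x,r)$. Dividing it into the least number of equal parts of length at most $D$ shows that
\begin{equation}\label{start}
V(r)\le|\pi_r(p)\,\pi_r(q)|+D.
\end{equation}
For an interior vertex, $Y,A,s,e$ refer to the base formed by its two neighbours.

\medskip\noindent\emph{Step 1: good chains are regular.}
By \eqref{start}, a good chain has $N=O(1/D)$ and $\ell_i=O(\sqrt D)$. So the weight varies by a factor $1+o(1)$ along each edge.

If $\ell\ge2D$, then $g(\ell)\le\ell^2/D$ and $g(\ell)-2g(\ell/2)\ge\eta\ell^2/(4D)$. Bisecting such an edge would save at least $D/C$. Hence all $\ell_i\le2D$, and adjacent weights differ by $O(D)$.

If $\ell\le D/10$ and $\ell'\le2D$, then
\[
g(\ell)+g(\ell')-g(\ell+\ell')=\eta(D^2-2\ell\ell')/D\ge\eta D/2.
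\]
Deleting the vertex between two such edges would again save at least $D/C$. Hence all $\ell_i\ge D/10$ if $N\ge2$.

Finally, replace an interior vertex by the midpoint of its neighbours. By Lemma \ref{ellipse}b), the vertex moves by at most $Y+|A|$. By \eqref{gsum} and $Y^2/(4D)\le e\le Y$, the saving is at least
\[
\delta\eta(Y^2+A^2)/D-CD(Y+|A|).
\]
This is at most $D^4$. Therefore every interior vertex satisfies
\begin{equation}\label{regular}
Y+|A|=O(D^2).
\end{equation}

\medskip\noindent\emph{Step 2: for $M$ larger than some constant $C$,}
\begin{equation}\label{onestep}
V(r)\le V(r+h)+8\delta h+O(D^2).
\end{equation}
Take a good chain $(y_i)$ at level $r+h$. We move each vertex once, to a point $y_i'\in B(x,r)$. During these moves we keep the weights $\omega_i=\omega_{r+h}(y_i)$ frozen. All moves will have size $O(h)$. By \eqref{weight}, updating the weights at the end adds at most
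\begin{equation}\label{update}
CD\,(|y_iy_i'|-h)_+
\end{equation}
for each vertex. Put $v_i=(F(y_i)-r)_+\in[0,h]$. For $0<i<N$, put
\[
\lambda_i=\omega_ig'(\ell_i)/\ell_i .
\]
By Step 1, $\omega_i/(3D)\le\lambda_i\le C/D$ and $\lambda_{i+1}=(1+o(1))\lambda_i$.

Suppose that, at some stage, the two edges at the $i$-th vertex have lengths $\ell_i+o(D)$, and that $Y=o(D)$ there. By \eqref{gsum}, $e=Y^2/(s+c)$ and $\omega_{i+1}-\omega_i=O(D)$, the frozen cost of these two edges exceeds their frozen cost with the vertex at the midpoint of its neighbours by
\begin{equation}\label{excess}
(1+o(1))\lambda_iY^2+2\eta\omega_iA^2/D+O(D|A|).
\end{equation}
For the original chain this is $O(D^3)$, by \eqref{regular}.

(a) \emph{Odd interior vertices.} Let $y_i'$ be the point given by Lemma \ref{push} for the base $y_{i-1},y_{i+1}$. Put $t_i=|v_{i-1}-v_{i+1}|$. At $y_i'$ we have $|A|\le2t_i+O(D^2)$, and
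\begin{gather*}
Y^2\le\tfrac12(v_{i-1}^2+v_{i+1}^2)-\tfrac14t_i^2+o(D^4),\\
2\eta\omega_iA^2/D\le6\eta\lambda_iA^2\le\tfrac1{20}\lambda_it_i^2+O(D^3).
\end{gather*}
Lemma \ref{ellipse}b) and \eqref{regular} give $|y_iy_i'|\le h+2t_i+O(D^2)$. By \eqref{excess} and \eqref{update}, this move, including the later update of its weight, adds at most
\[
\tfrac12\lambda_i(v_{i-1}^2+v_{i+1}^2)-\tfrac15\lambda_it_i^2+CDt_i+O(D^3)
\le\tfrac12\lambda_i(v_{i-1}^2+v_{i+1}^2)+O(D^3).
\]
The last inequality uses $\lambda_i\ge\delta/(3D)$.

(b) \emph{The ends.} Put $y_0'=\pi_r(p)$ and $y_N'=\pi_r(q)$. They move by at most $h$, so \eqref{update} vanishes. If an end moves at all, then $\psi_{r+h}\le h$ at its old position, and the adjacent edge has weight at most $2\delta$. Since $g'\le2$ in the relevant range, the two ends add at most $8\delta h$.

(c) \emph{Even interior vertices.} The neighbours of $y_i$ now lie in $B(x,r)$. Let $y_i'$ be their midpoint, and let $Y,A$ be the values at $y_i$ for these new neighbours. The neighbours have moved by $O(h)$. Hence $A$ and $e$ are $O(h)$, and $Y=o(D)$. The geodesic between the neighbours lies in $B(x,r)$, so Lemma \ref{ellipse} gives
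\[
v_i\le Y,\qquad |y_iy_i'|\le Y+|A|.
\]
By \eqref{excess} and \eqref{update}, this move adds at most
\[
-(1-o(1))\lambda_iY^2-2\eta\delta A^2/D+CD|A|+CD(Y-h)_+ .
\]
The two terms containing $A$ add up to at most $O(D^3)$. Since $v_i\le\min\{Y,h\}$,
\[
(1-o(1))Y^2-v_i^2\ge\tfrac12(Y^2-h^2)_+-o(h^2)\ge h(Y-h)_+-o(D^4).
\]
For large $M$ we have $\lambda_ih\ge\delta MD/3\ge CD$. So the move adds at most
\[
-\lambda_iv_i^2+O(D^3).
\]

Now we sum over the $O(1/D)$ vertices. For each even interior $i$, the terms with $v_i^2$ from (a) are cancelled by the term from (c), up to $o(1)\lambda_ih^2=o(D^3)$. The terms with $v_0^2$ and $v_N^2$ are $O(h^2/D)=o(D^2)$. This proves \eqref{onestep}.

\medskip\noindent\emph{Step 3: passage to the limit.}
Choose $D$ so that $(R-r_0)/h$ is an integer. By \eqref{start} and \eqref{onestep},
\[
V(r_0)\le|pq|+D+R(8\delta+C/M).
\]
We claim that a point $z\in B(x,r_0)$ with $\omega_{r_0}(z)<1$ lies within
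\[
\beta=2\sqrt{(R+1)\delta}+\delta
\]
of $\pi_{r_0}(p)$ or $\pi_{r_0}(q)$. Indeed, $\psi_{r_0}(z)<\delta$, say $|pz|<F(p)-r_0+\delta$. If $F(p)\le r_0$, the claim is clear. Otherwise $|pz|+|zx|<F(p)+\delta$. By Lemma \ref{ellipse}a), some $w\in[xp]$ has $|zw|\le\sqrt{(R+1)\delta}$. The bounds on $|zx|$ and $|zp|$ then give $|F(w)-r_0|\le|zw|+\delta$, and the claim follows.

A good chain at level $r_0$ thus has weight $1$ between its last visit to the $\beta$-ball about $\pi_{r_0}(p)$ and its next visit to the $\beta$-ball about $\pi_{r_0}(q)$. Since $g(\ell)\ge\ell$,
\[
V(r_0)+D^4\ge|\pi_{r_0}(p)\,\pi_{r_0}(q)|-2\beta-2D.
\]
Let first $D\to0$, then $M\to\infty$, and finally $\delta\to0$.
\end{proof}

\section{Upper curvature bounds}\label{upper}
We use the following theorem of Kirchheim \cite{Kir}. If $u$ is a Lipschitz map from an open subset of $\R^2$ to a metric space, then for almost every $y_0$ there is a seminorm $\|\cdot\|$ on $\R^2$ with
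\[
|u(y)u(y')|=\|y-y'\|+o(|y-y_0|+|y'-y_0|).
\]

\begin{lemma}\label{fan}
Under the assumptions of Section \ref{radial}, let $\tau:[0,L]\to B(x,R)$ be a unit speed geodesic and $f=F\circ\tau$. Then $f(\theta)^2-\theta^2$ is convex.
\end{lemma}
\begin{proof}
If $\tau$ passes through $x$, the function is affine. So let $f>0$, and put
\[
u(r,\theta)=\pi_r(\tau(\theta)),\qquad \Omega=\{(r,\theta):\ 0<\theta<L,\ 0<r<f(\theta)\}.
\]
By Theorem \ref{short}, $u$ is $1$-Lipschitz in each variable. Since $\pi_t\circ\pi_r=\pi_t$ for $t\le r$, the same theorem gives
\[
|u(t,\theta)\,u(t,\theta')|\le|u(r_1,\theta)\,u(r_2,\theta')|\qquad\text{for }r_1,r_2\ge t.
\]
Define
\[
J(r,\theta)=\sup_{0<t<r}\ \limsup_{\theta'\to\theta}\frac{|u(t,\theta)\,u(t,\theta')|}{|\theta-\theta'|}\in[0,1],\qquad J_0(\theta)=J(f(\theta),\theta).
\]
The function $J$ is non-decreasing and left-continuous in $r$. For almost every $\theta$, the upper limit is a limit for all rational $t$. For such $\theta$ and all $r>0$,
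\begin{equation}\label{lower}
|u(r_1,\theta)\,u(r_2,\theta')|\ge(J(r,\theta)-o(1))\,|\theta-\theta'|\qquad\text{as }\theta'\to\theta,\ r_1,r_2\to r.
\end{equation}

\medskip\noindent\emph{Step 1: the surface has the metric $dr^2+J^2d\theta^2$.}
Let $\|\cdot\|$ be Kirchheim's seminorm at $y_0\in\Omega$, and let $\|\xi\|=\|\xi'\|=1$. Apply Lemma \ref{ellipse}b) with the base $u(y_0),u(y_0+t\xi+t\xi')$ to the points $u(y_0+t\xi)$ and $u(y_0+t\xi')$. Both lie within $t\sqrt{1-\|\xi+\xi'\|^2/4}+o(t)$ of the midpoint. Hence
\begin{equation}\label{rhombus}
\|\xi+\xi'\|^2+\|\xi-\xi'\|^2\le4.
\end{equation}
A norm with this property is Euclidean \cite{Day,Sch}. We recall the argument. Let $|\cdot|_E\le\|\cdot\|$ be the norm of the smallest ellipse containing the unit ball. The directions in which the two norms agree form a closed symmetric set that spans the plane. If the norms agree on independent unit vectors $\xi,\xi'$, then \eqref{rhombus} and the parallelogram law show that they agree on $\xi+\xi'$. So this set has no complementary arc.

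We have $\|(1,0)\|=1$, and $\|(a,b)\|\ge|a|$ because $F\circ u=r$ on $\Omega$. Whether or not the seminorm is degenerate, it follows that $\|(a,b)\|^2=a^2+\|(0,1)\|^2b^2$. By monotonicity in $r$, $\|(0,1)\|=J$ almost everywhere. Consequently, every Lipschitz function $r$ on $[\theta_1,\theta_2]$ with $0<r\le f$ satisfies
\begin{equation}\label{upperlength}
|u(r(\theta_1),\theta_1)\,u(r(\theta_2),\theta_2)|\le\int_{\theta_1}^{\theta_2}\sqrt{r'(\theta)^2+J(r(\theta),\theta)^2}\,d\theta .
\end{equation}
Indeed, by Fubini's theorem and the monotonicity of $J$, the right side bounds the length of $\theta\mapsto u(r(\theta)-t,\theta)$ for almost every small $t>0$. Now let $t\to0$.

\medskip\noindent\emph{Step 2: for almost every $\theta$,}
\begin{equation}\label{jacobi}
J(r,\theta)\le\frac r{f(\theta)}J_0(\theta)\qquad\text{for }0<r\le f(\theta).
\end{equation}
Let $0<a<r$, let $\alpha$ be a positive affine function on $[r-a,r+a]$, and put
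\[
\varphi(t)=\Big(1-\frac{|t-r|}a\Big)\frac{\alpha(r)}{\alpha(t)}.
\]
On the two halves of the interval, $\varphi'=\mp\alpha(r)\alpha(r\pm a)/(a\alpha^2)$. Therefore
\begin{equation}\label{test}
\frac a2\int_{r-a}^{r+a}\varphi'^2\alpha^2\,dt=\alpha(r)^2 .
\end{equation}
Suppose $f(\theta)>r+a$. For small $\epsilon>0$, consider $z=u(r,\theta+\epsilon)$ and the base $u(r\pm a,\theta)$. Apply \eqref{upperlength} to the two halves of the curve $t\mapsto(t,\theta+\epsilon\varphi(t))$. This gives
\[
e(z)\le\frac{\epsilon^2}4\int_{r-a}^{r+a}\varphi'(t)^2J(t,\theta+\epsilon\varphi(t))^2\,dt .
\]
Both distances from $z$ to the base points are at least $a$, so $A(z)=O(\epsilon^2)$. By Lemma \ref{ellipse}b),
\[
|z\,u(r,\theta)|^2\le2a\,e(z)+O(\epsilon^3).
\]
As $\epsilon\to0$, the integral converges in $L^1_{\rm loc}$ as a function of $\theta$, by continuity of translations. So it converges almost everywhere along a sequence. With \eqref{lower} we obtain, for almost every $\theta$,
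\begin{equation}\label{index}
J(r,\theta)^2\le\frac a2\int_{r-a}^{r+a}\varphi'(t)^2J(t,\theta)^2\,dt .
\end{equation}
The same argument applies to the base $x,u(2r,\theta)$ when $f(\theta)>2r$. Here $|zx|=r$, and only the half $\varphi(t)=2-t/r$ on $[r,2r]$ is needed. The result is
\[
J(r,\theta)^2\le\tfrac12J(2r,\theta)^2.
\]

Fix $\theta$ such that both inequalities hold for all rational data. The second one gives $J(0+,\theta)=0$. Let $J^+$ be the right-continuous version of $J(\cdot,\theta)$; it is upper semicontinuous. Approximating $r$ from the right shows that \eqref{index} holds for $J^+$ and all real data.

Suppose $J^+$ exceeds one of its chords on $(0,f(\theta))$. Let $r$ be the last point where the excess is maximal, and let $\alpha$ be the chord raised by this excess. Then $\alpha>0$ and $J^+\le\alpha$ near $r$, with equality at $r$ and strict inequality to the right of $r$. For small $a$, this contradicts \eqref{index} and \eqref{test}. So $J^+$ is convex, and \eqref{jacobi} follows.

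\medskip\noindent\emph{Step 3: $J_0^2+f'^2\le1$ almost everywhere.}
Let $\theta$ be a Lebesgue point of $J_0$ at which \eqref{lower} holds and $\sigma=f'(\theta)$ exists. If $\sigma=0$ there is nothing to prove, so by symmetry let $\sigma>0$. Put $\kappa=\sqrt{J_0(\theta)^2+\sigma^2}$. For small $t>0$, consider
\[
z=\tau(\theta),\qquad q=\tau(\theta+t),\qquad p=u(f(\theta)-\sigma t,\ \theta+t).
\]
Then $[pq]$ is a radial segment of length $2\sigma t+o(t)$, and $|zq|=t$. The straight segment from $(f(\theta),\theta)$ to $(f(\theta)-\sigma t,\theta+t)$ stays below the graph of $f$. So \eqref{upperlength} gives $|zp|\le\kappa t+o(t)$. By \eqref{lower}, $\dist(z,[pq])\ge J_0(\theta)t-o(t)$. Lemma \ref{ellipse}a) now yields
\[
J_0(\theta)^2\le\Big(\frac{1+\kappa}2\Big)^2-\sigma^2 .
\]
This says $\kappa\le(1+\kappa)/2$, that is, $\kappa\le1$.

\medskip\noindent\emph{Step 4.}
Let $\chi\ge0$ be smooth with compact support in $(0,L)$. Apply \eqref{upperlength} to $r=(1-\epsilon\chi)f$. By Steps 2 and 3,
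\[
L\le\int_0^L\sqrt{r'^2+(1-\epsilon\chi)^2(1-f'^2)}\,d\theta
=L-\epsilon\int_0^L(\chi+ff'\chi')\,d\theta+O(\epsilon^2).
\]
Thus $\int(\chi+ff'\chi')\le0$. This means $(f^2)''\ge2$ in the sense of distributions.
\end{proof}

\begin{theo}\label{main}
For a complete length space $X$, the following are equivalent:
\begin{enumerate}
\item[a)] $X$ is a $CAT(0)$ space.
\item[b)] $X$ satisfies (NPC) and is uniquely geodesic.
\item[c)] $X$ satisfies (NPC), and each point has a neighbourhood any two points of which are joined by at most one geodesic of $X$.
\end{enumerate}
\end{theo}
\begin{proof}
$CAT(0)$ spaces are uniquely geodesic, and complete ones satisfy (NPC) by \cite[Thm.~3.2]{JJ}. So a) implies b), and b) clearly implies c).

Assume c). We have seen that $X$ is geodesic. Given $o\in X$, choose $r>0$ such that geodesics between points of $B(o,3r)$ are unique. The ball $B(o,r)$ is convex by Lemma \ref{ellipse}c). For every $x\in B(o,r)$, Lemma \ref{fan} applies with $R=2r$. Its conclusion is the $CAT(0)$ comparison between the vertex $x$ and the points of an opposite side. Hence $B(o,r)$ is a $CAT(0)$ space.

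By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, a complete, simply connected, locally $CAT(0)$ length space is $CAT(0)$. So it remains to show that $X$ is simply connected.

Otherwise there is a non-contractible loop of finite length $L$. Divide it into three arcs of length $L/3$ by points $x_1,x_2,x_3$. Since $\bar\rho\le2/\sqrt3<5/4$, there is a point $m$ with
\[
|x_im|+|mx_j|\le\tfrac54|x_ix_j|\qquad(i\neq j).
\]
For a degenerate triple, one of the $x_i$ serves as $m$. Geodesics from $m$ to the $x_i$ split the loop into three loops of length at most $3L/4$. One of them is not contractible, and it meets the original loop. By iteration and completeness, we obtain non-contractible loops converging to a point. This is impossible, because small balls about that point are contractible.
\end{proof}

Lemma \ref{fan} uses (NPC) only for triples in $B(x,4R)$. Hence there is a local version as well: a complete geodesic space is locally $CAT(0)$ if and only if both (NPC) and uniqueness of geodesics hold locally.

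\begin{coro}
\begin{enumerate}
\item[a)] A complete Busemann convex space satisfies (NPC) if and only if it is $CAT(0)$.
\item[b)] A complete connected Riemannian manifold satisfies (NPC) if and only if it is simply connected and has non-positive sectional curvature.
\item[c)] A strictly convex Banach space satisfies (NPC) if and only if it is a Hilbert space. A real $L^p$-space of dimension at least $2$ satisfies (NPC) if and only if $p\in\{1,2,\infty\}$.
\end{enumerate}
\end{coro}
\begin{proof}
Busemann convex spaces, Riemannian manifolds and strictly convex Banach spaces are locally uniquely geodesic, so Theorem \ref{main} applies. A $CAT(0)$ Banach space is a Hilbert space. In $L^1$ and $L^\infty$ we have $\rho\equiv1$: take the pointwise median of $x_1,x_2,x_3$ in the first case, and $\max_i(x_i-r_i)$ in the second.
\end{proof}

\section{Tripod spaces}\label{tripods}
\begin{defi}[\cite{JJ}]
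A geodesic space is a \emph{tripod space} if any three points $x_1,x_2,x_3$ have a \emph{median}, that is, a point of $I(x_1,x_2)\cap I(x_1,x_3)\cap I(x_2,x_3)$.
\end{defi}
Call a non-empty set $U$ \emph{star-shaped about $p$} if $I(p,z)\subset U$ for all $z\in U$. Both $B(p,r)$ and $I(p,q)$ are star-shaped about $p$. Let $\VR_\epsilon(U)$ be the Vietoris--Rips complex, whose simplices are the finite subsets of $U$ of diameter at most $\epsilon$. The next proof extends to higher dimensions the way in which cycles in modular graphs are contracted towards a base point; compare \cite{CCHO}.

\begin{lemma}\label{rips}
For each $k\ge0$ there is $C_k\ge1$ with the following property. If $U$ is a star-shaped subset of a tripod space and $\epsilon>0$, then every continuous map $S^k\to\VR_\epsilon(U)$ is null-homotopic in $\VR_{C_k\epsilon}(U)$.
\end{lemma}
\begin{proof}
Let $U$ be star-shaped about $p$. For $k=0$, use geodesics to $p$. Let $k\ge1$, and assume the lemma in lower dimensions.

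Write $z\preceq z'$ if $z\in I(p,z')$. This is a partial order. For $a\preceq b$ we have
\[
I(a,b)=\{z:\ a\preceq z\preceq b\},
\]
and this set has diameter $|ab|$. A median of $p,z,z'$ is a common lower bound of $z$ and $z'$ within distance $|zz'|$ of both. By iteration, any $n$ points with mutual distances at most $d$ have a common lower bound within distance $2^nd$ of each of them.

Let $\phi:K\to\VR_\epsilon(U)$ be simplicial, where $K$ triangulates $S^k$. Let $H$ be the largest distance from $p$ of the image of a vertex. For a vertex $v$, choose $b(v)\preceq\phi(v)$ at distance $\min\{\epsilon,|p\,\phi(v)|\}$ from $\phi(v)$. For the other simplices $\sigma$, in order of increasing dimension, let $b(\sigma)$ be a common lower bound, chosen as above, of the points $b(\sigma')$ of the proper faces $\sigma'$.

For each $\sigma$, the points $\phi(v)$, $v\in\sigma$, and $b(\sigma')$, $\sigma'\subset\sigma$, lie in $U$. Their mutual distances are at most $C_k\epsilon$, where $C_k$ depends only on $k$. So $b$ is a simplicial map from the barycentric subdivision of $K$ to $\VR_{C_k\epsilon}(U)$, and it is homotopic to $\phi$ there.

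To a simplex $\Delta=(\sigma_0\subset\dots\subset\sigma_j)$ of the subdivision, assign
\[
I_\Delta=I(b(\sigma_j),b(\sigma_0))\subset U\cap B(p,(H-\epsilon)_+).
\]
This set is star-shaped about $b(\sigma_j)$ and has diameter at most $C_k\epsilon$. It contains $I_{\Delta'}$ for every face $\Delta'$ of $\Delta$. Define $\epsilon_0,\dots,\epsilon_k$ by $\epsilon_k=\epsilon$ and $\epsilon_j=C_{j-1}\epsilon_{j-1}$. By the induction hypothesis we can extend $b$ from the vertices, skeleton by skeleton, to a continuous map $\phi'$ that sends each $j$-simplex $\Delta$ into $\VR_{\epsilon_j}(I_\Delta)$. On $\Delta$, both $\phi'$ and $b$ take values in the full simplex spanned by $I_\Delta$. Hence they are homotopic in $\VR_{C_k\epsilon}(U)$.

Thus $\phi$ is homotopic in $\VR_{C_k\epsilon}(U)$ to a map into $\VR_\epsilon(U\cap B(p,(H-\epsilon)_+))$. Take a simplicial approximation in the latter complex and repeat. After finitely many steps we reach the constant map $p$.
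\end{proof}

\begin{theo}\label{homotopy}
Let $X$ be a complete tripod space and $k\ge0$. Every continuous map $f:S^k\to B(p,r)$ extends to a continuous map of the $(k+1)$-disc into $B(p,2r)$. In particular, all homotopy groups and all reduced singular homology groups of $X$ vanish.
\end{theo}
\begin{proof}
We use induction on $k$. For $k=0$, use geodesics to $p$. Let $k\ge1$ and $\epsilon>0$. Triangulate $S^k$ so that the images of the simplices have diameter at most $\epsilon$. By Lemma \ref{rips} and relative simplicial approximation, this triangulation extends to one of the disc, and $f$ extends to the new vertices, with values in $B(p,r)$ and with adjacent vertices mapped at most $C_k\epsilon$ apart. By the induction hypothesis, $f$ extends further over the $k$-skeleton, so that each simplex has an image of diameter at most $C_k'\epsilon$. For small $\epsilon$, the boundary of each $(k+1)$-simplex is therefore mapped into a ball of radius $r/2$ with center in $B(p,r)$.

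Repeat this construction inside each $(k+1)$-simplex, and continue. At stage $n$, the disc is covered by finitely many closed cells with disjoint interiors. The boundary of each cell is mapped into a ball of radius $2^{-n}r$, whose center lies in the ball of its parent cell. Along a nested sequence of cells containing a point $y$, the centers converge. Let $\tilde f(y)$ be their limit.

If $y$ lies on the boundary of a cell at some stage, this limit is the value already assigned to $y$. Otherwise the nested sequence is unique. So $\tilde f$ is well defined and extends $f$. It maps each cell of stage $n$ into a ball of radius $2^{1-n}r$, and it maps the whole disc into $B(p,2r)$. The cells of stage $n$ that contain $y$ cover a neighbourhood of $y$, so $\tilde f$ is continuous. The statement on homology follows from the Hurewicz theorem.
\end{proof}

A metrizable space of covering dimension at most $n$ that is $n$-connected and locally $n$-connected is an absolute retract \cite[Ch.~V]{Hu}. Theorem \ref{homotopy} therefore gives

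\begin{coro}
A complete tripod space of finite covering dimension is an absolute retract. In particular, it is contractible.
\end{coro}

\section{Conclusions}
For complete length spaces, Theorem \ref{main} identifies exactly how the curvature condition of Joharinad and Jost differs from that of Alexandrov. Such a space satisfying (NPC) is either $CAT(0)$, or it contains arbitrarily short pairs of distinct geodesics with common endpoints. Theorem \ref{homotopy} shows that the basic examples of the second kind, the complete tripod spaces, still share with $CAT(0)$ spaces the vanishing of all homotopy groups.

Two topological questions are left open here. The constants $C_k$ in Lemma \ref{rips} depend on $k$, and we have not shown that complete tripod spaces of infinite dimension are contractible. Nor do we know whether the higher homotopy groups vanish for every complete length space satisfying (NPC).

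\end{document}
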